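\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\begin{document}
\title{Biangular lines in dimensions seven to eleven}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the maximum number of biangular lines in $\R^d$ is $72$, $126$, $240$, $256$ and $276$ for $d=7,8,9,10,11$, respectively, and that the maximum system is unique in each case. No assumption is made on the two angles, and the proof uses no computer search. The cases $d\in\{7,8,9\}$ confirm a conjecture of Ganzhinov and Sz\"oll\H{o}si. We also improve their lower bounds for $18\leq d\leq 97$; for instance, there are $7128$ biangular lines in $\R^{23}$.
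\end{abstract}
\maketitle

\section{Introduction}
For a finite set $\X\subset\R^d$ of unit vectors, let $A(\X)$ be the set of inner products of its distinct elements. We say that $\X$ spans a system of biangular lines if $A(\X)\subseteq\{\pm\alpha,\pm\beta\}$ for some $0\leq\alpha<\beta<1$, and we call $\alpha$ and $\beta$ the cosines of the system. Two systems are regarded as the same if an isometry maps one set of lines onto the other. Let $N(d)$ be the largest number of biangular lines in $\R^d$, the cosines being arbitrary. The norm of a vector is its squared length.

The general upper bound $N(d)\leq\binom{d+3}{4}$ goes back to Delsarte, Goethals and Seidel \cite{DGS}. Ganzhinov and Sz\"oll\H{o}si \cite{GS} proved that $N(d)\geq 2(d-1)(d-2)$, and showed by an extensive computation that equality holds for $d\in\{4,5,6\}$. They gave larger systems for $7\leq d\leq 35$, and conjectured that these are optimal for $d\in\{7,8,9\}$. Recently Tricot \cite{T} classified, with the help of a computer, the largest systems with the \emph{prescribed} cosines $1/5$ and $3/5$ for $7\leq d\leq 10$. As noted there, $N(d)$ itself was not known for any $d\geq7$.

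The main result of this paper, Theorem~\ref{MAIN}, determines $N(d)$ and the unique maximum system for $7\leq d\leq 11$. The difficulty is that the cosines are unknown real numbers. An integrality theorem of Nozaki \cite{NOZ} places the point $(\alpha,\beta)$ on one of a few conics. We compare the Gram matrix with the matrices attached to other points of the same conic. Galois conjugate points show that $\alpha$ and $\beta$ are rational, and the four points $(\pm1,\pm1)$ bound their denominators. The few remaining pairs can be treated by hand.

The paper is organized as follows. In Section~\ref{sec2} we recall the five maximum systems, and obtain new large systems from the Leech lattice. In Section~\ref{sec3} we develop the algebraic tools, and in Section~\ref{sec4} we carry out the classification. Section~\ref{sec5} lists some open problems.

Our results are collected in Table~\ref{TABMAIN}, where an asterisk marks an exact value. For $12\leq d\leq17$ we neither improve the lower bounds of \cite{GS} nor prove them optimal.
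\begin{table}[htbp]
\centering\small
\caption{Lower bounds on $N(d)$, and exact values}\label{TABMAIN}
\begin{tabular}{lccccccccc}
\toprule
$d$ & 7 & 8 & 9 & 10 & 11 & 18 & 19 & 20 & 21\\
\cite{GS} & 72 & 126 & 240 & 256 & 276 & 816 & 816 & 816 & 896\\
here & 72$^\ast$ & 126$^\ast$ & 240$^\ast$ & 256$^\ast$ & 276$^\ast$ & 918 & 1458 & 1944 & 2916\\
\midrule
$d$ & 22 & 23 & 24--35 & \multicolumn{3}{c}{36--46} & \multicolumn{3}{c}{47--97}\\
\cite{GS} & 1408 & 2300 & 2300 & \multicolumn{3}{c}{$2(d-1)(d-2)$} & \multicolumn{3}{c}{$2(d-1)(d-2)$}\\
here & 4536 & 7128 & 11178 & \multicolumn{3}{c}{11178} & \multicolumn{3}{c}{18424}\\
\bottomrule
\end{tabular}
\end{table}

\section{Constructions of biangular lines}\label{sec2}
In this section the spanning vectors have a common norm, which need not be $1$. For background on lattices see \cite{SPLAG}. A root is a lattice vector of norm $2$.

\begin{example}[{\cite[Section~2]{GS}}]\label{EX}
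For $d\in\{7,8,9\}$ let $\mathcal{L}_d$ be the system spanned by the vectors $[a,1/\sqrt2]$, where $a$ runs through the roots of $E_{d-1}$. Let $\mathcal{L}_{10}$ be spanned by the vectors $[\pm1/2,\dots,\pm1/2]\in\R^{10}$ with an even number of minus signs. Let $\mathcal{L}_{11}$ consist of $\mathcal{L}_{10}$ and the $20$ lines spanned by $[\pm e_i,\sqrt{3/2}]$, where $e_1,\dots,e_{10}$ is the standard basis of $\R^{10}$. These systems have cosines $1/5$ and $3/5$, and their sizes are
\[
n_7=72,\qquad n_8=126,\qquad n_9=240,\qquad n_{10}=256,\qquad n_{11}=276.
\]
\end{example}

The next construction applies the lifting of \cite{GS} to a classical set of $11178$ vectors of the Leech lattice \cite[Chapter~10]{SPLAG}, and then takes cross-sections.

\begin{theorem}\label{LEECH}
For $d=18,19,\dots,24$ there exist, respectively, $918$, $1458$, $1944$, $2916$, $4536$, $7128$ and $11178$ biangular lines in $\R^d$ with cosines $1/7$ and $3/7$.
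\end{theorem}
\begin{proof}
Let $\Lambda$ be the Leech lattice, with minimal norm $4$. Fix $v\in\Lambda$ of norm $6$, and write $\bar x$ for the projection of $x$ onto $v^\perp$. A minimal vector $x$ has $\ip{x}{v}\in\{0,\pm1,\pm2,\pm3\}$. Let $\mathcal{U}$ and $\mathcal{Y}$ be the sets of minimal vectors for which this value is $2$ and $3$, respectively. It is well known that $|\mathcal{U}|=11178$ and $|\mathcal{Y}|=552$.

For distinct $u,u'\in\mathcal{U}$ the nonzero vectors $u-u'$ and $u+u'-v$ have norms $8-2\ip{u}{u'}$ and $6+2\ip{u}{u'}$. Hence $\ip{u}{u'}\in\{-1,0,1,2\}$. The vectors $[\bar u,1/\sqrt6]$ therefore have norm $7/2$ and inner products $\ip{u}{u'}-1/2\in\{\pm1/2,\pm3/2\}$. This settles $d=24$. To lose $j$ dimensions we keep those $\bar u$ which are orthogonal to $j$ independent vectors of $v^\perp$.

The projections of $\mathcal{U}$ and of $\mathcal{Y}$ are spherical $5$-designs in $v^\perp$, by the argument for derived designs in \cite{DGS2}. Indeed, let $f$ be a harmonic form on $v^\perp$ of degree between $1$ and $5$, and let $\ell$ be a sextic vanishing at six of the seven values of $\ip{x}{v}$. The polynomial $\ell(\ip{x}{v})f(\bar x)$ has mean zero on the sphere, and the minimal vectors form an $11$-design, so its sum over them is zero. As $\bar u$ has norm $10/3$, we obtain for $a_i\in v^\perp$
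\begin{equation}\label{MOM}
\begin{aligned}
\sum_{u\in\mathcal{U}}\ip{\bar u}{a_1}^2&=1620\ip{a_1}{a_1},\\
\sum_{u\in\mathcal{U}}\prod_{i=1}^4\ip{\bar u}{a_i}&=216\bigl(\ip{a_1}{a_2}\ip{a_3}{a_4}+\ip{a_1}{a_3}\ip{a_2}{a_4}+\ip{a_1}{a_4}\ip{a_2}{a_3}\bigr).
\end{aligned}
\end{equation}

The set $\mathcal{Y}$ is closed under $y\mapsto v-y$. Its projections have norm $5/2$ and span the well-known $276$ equiangular lines with cosine $1/5$. Since the McLaughlin graph has a clique of size $5$ \cite{BVM}, there are $y_1,\dots,y_6\in\mathcal{Y}$ with $\ip{\bar y_i}{\bar y_j}=-1/2$, that is $\ip{y_i}{y_j}=1$, for $i\neq j$. The $\bar y_i$ are the vertices of a regular simplex centred at the origin.

For $u\in\mathcal{U}$ and $y\in\mathcal{Y}$, both $\ip{u}{y}$ and $\ip{u}{v-y}$ are at most $2$, so $\ip{\bar u}{\bar y}=\ip{u}{y}-1\in\{0,\pm1\}$. Put $t_i=\ip{\bar u}{\bar y_i}$. If $t_1=t_2=t_3=1$, then $y_1+y_2+y_3-v-u$ would have norm $2$. The same argument applies to any three indices, and to the vectors $v-y_i$. So no three of the $t_i$ have the same nonzero value.

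Let $m_j$ be the number of $u$ for which $j$ given $t_i$ are all nonzero. If $t_1,t_2,t_3$ are nonzero, then $t_1t_2t_3(t_1+t_2+t_3)=-1$. If $t_1,\dots,t_4$ are nonzero, then their product is $1$. Thus \eqref{MOM} gives
\[
m_1=4050,\qquad m_2=1458,\qquad m_3=486,\qquad m_4=162,
\]
and clearly $m_5=0$. By inclusion and exclusion, the number of $u$ with $t_1=\dots=t_j=0$ is $7128$, $4536$, $2916$, $1944$, $1458$ for $j=1,\dots,5$. This settles $19\leq d\leq 23$.

Finally, by the design property of $\mathcal{Y}$, each $\bar u$ is non-orthogonal to exactly $276\cdot\frac{10}{3}\cdot\frac52\cdot\frac1{23}=100$ of the $276$ lines. Each of the last $1458$ vectors is thus orthogonal to $170$ of the $270$ lines outside the simplex. So one of these lines, spanned by $\bar y$ say, is orthogonal to at least $1458\cdot170/270=918$ of them. The projection of $\bar y$ onto the span of the simplex has norm $\frac13\sum_i\ip{\bar y}{\bar y_i}^2=1/2$. Hence $\bar y$ is not in this span, and the case $d=18$ follows.
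\end{proof}

The construction of $2300$ lines in \cite{GS} has the following analogue.

\begin{proposition}\label{P48}
There exist $18424$ biangular lines in $\R^{47}$ with cosines $1/9$ and $1/3$.
\end{proposition}
\begin{proof}
Let $v$ be a minimal vector of an even unimodular lattice of rank $48$ and minimal norm $6$. There are $36848$ minimal vectors $u$ with $\ip{u}{v}=3$, see \cite{BC}, and $u\mapsto v-u$ permutes them. If $u'\notin\{u,v-u\}$ is another such vector, then $\ip{u}{u'}$ and $\ip{v-u}{u'}$ are at most $3$ and add up to $3$. So the vectors $u-v/2\in v^\perp$ form an antipodal set of norm $9/2$, in which nonparallel vectors have inner product $\pm1/2$ or $\pm3/2$.
\end{proof}

\section{Algebraic framework}\label{sec3}
Throughout this section $\X\subset\R^d$ is a set of $n$ unit vectors spanning biangular lines with cosines $\alpha<\beta$, and $D:=d(d+1)/2$. The entrywise product of matrices is denoted by $\circ$, and $J$ is the all-one matrix.

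We write the Gram matrix of $\X$ as $G=I+\alpha S+\beta T$. Here $S$ and $T$ are symmetric $\{0,\pm1\}$-matrices whose supports partition the off-diagonal positions; if $\alpha=0$, the nonzero entries of $S$ are taken to be $1$. As in \cite{GS}, we consider the candidate Gram matrix
\[
C(\xi,\eta):=I+\xi S+\eta T.
\]
Let $\Gamma$ be the graph with adjacency matrix $B:=T\circ T$, and let $\Delta$ be its average degree. Put
\[
k:=\frac{1-\alpha^2}{\beta^2-\alpha^2}>1,\qquad \rho:=\frac{1-\alpha}{\beta-\alpha}.
\]
The points $(\alpha,\beta)$ and $(\pm1,\pm1)$ lie on the nonsingular conic
\[
\mathcal{Q}\colon\quad k\eta^2-(k-1)\xi^2=1.
\]
The number $k/\rho=(1+\alpha)/(\beta+\alpha)$ lies in $(1,\rho]$. Hence $\sqrt k\leq\rho<k$, and $\rho=\sqrt k$ only for $\alpha=0$. Solving for the cosines gives
\begin{equation}\label{PARAM}
\frac{\alpha}{1-\alpha}=\frac{\rho-k/\rho}{2(k-\rho)},\qquad \beta=\alpha+\frac{1-\alpha}{\rho}.
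\end{equation}
So for fixed $k$ the cosine $\alpha$ increases with $\rho$. The pair $(k,\rho)=(3,2)$ corresponds to $(\alpha,\beta)=(1/5,3/5)$.

Let $\mathcal{P}_j\subseteq\R^n$ be the space of restrictions to $\X$ of forms of degree $j$. Then $\dim\mathcal{P}_2\leq D$ and $\dim\mathcal{P}_3\leq\binom{d+2}{3}$. Moreover $\mathcal{P}_2$ contains the constants, and $\mathcal{P}_1\subseteq\mathcal{P}_3$. We repeatedly use a standard fact (cf.\ \cite{LRS}, \cite{LS}): an eigenvalue of a symmetric integer matrix is an integer if it is rational, or if its multiplicity exceeds half the order of the matrix.

\subsection{Bounds on the degrees}
The first assertion of the next lemma is due to Nozaki \cite{NOZ}. The second refines his bound on $k$.

\begin{lemma}\label{LK}
If $n>2D$, then $k$ is an integer. Furthermore, with $p:=\Delta/(n-1)$ and $c:=n(D-1)/(n-D)$ we have
\begin{equation}\label{RANK}
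(k-p)^2\leq c\,p(1-p),\qquad 4k(k-1)\leq c.
\end{equation}
\end{lemma}
\begin{proof}
Let $F:=B+kI$. Since $G\circ G-\alpha^2J=(\beta^2-\alpha^2)F$, the columns of $F$ lie in $\mathcal{P}_2$. So $-k$ is an eigenvalue of $B$ of multiplicity at least $n-D>n/2$, and $k\in\Z$.

Let $P:=I-J/n$. The matrix $PFP$ has rank at most $D-1$ and trace $(n-1)(k-p)$. The row sums of $F$ have mean $\Delta+k$, so their mean square is at least $(\Delta+k)^2$. This gives
\[
\tr\bigl((PFP)^2\bigr)\leq n(k^2+\Delta)-(\Delta+k)^2=(n-1)\bigl((k-p)^2+np(1-p)\bigr).
\]
By the Cauchy--Schwarz inequality $(\tr PFP)^2\leq(D-1)\tr((PFP)^2)$, and this rearranges to the first inequality. In particular $0<p<1$. The second inequality now follows from $k-p=k(1-p)+(k-1)p\geq2\sqrt{k(k-1)p(1-p)}$.
\end{proof}

We also need the positivity of the Gegenbauer polynomials of degrees $2$ and $4$.

\begin{lemma}[\cite{DGS}, \cite{DGS2}]\label{LGEG}
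Let $g(t):=(d+2)(d+4)t^4-6(d+2)t^2+3$. Then
\begin{gather}
\Delta\geq kn\,\frac{1/d-\alpha^2}{1-\alpha^2}-k,\label{G2}\\
d^2-1+\Delta\,g(\beta)+(n-1-\Delta)\,g(\alpha)\geq0.\label{G4}
\end{gather}
If $\alpha^2+\beta^2\leq6/(d+4)$ and the denominator below is positive, then
\begin{equation}\label{REL}
n\leq\frac{d(d+2)(1-\alpha^2)(1-\beta^2)}{3-(d+2)(\alpha^2+\beta^2)+d(d+2)\alpha^2\beta^2}.
\end{equation}
\end{lemma}
Here \eqref{G2} and \eqref{G4} say that the sums of $\ip{x}{y}^2-1/d$ and of $g(\ip{x}{y})$ over all $x,y\in\X$ are nonnegative, and \eqref{REL} is the relative bound.

Upper bounds on the degrees come from the geometry of a neighbourhood. We use Shearer's theorem \cite{SH}: a triangle-free graph with $m$ vertices and average degree $\delta$ has an independent set of size at least $mf(\delta)$, where $f(\delta)=(\delta\ln\delta-\delta+1)/(\delta-1)^2$, extended by continuity, is decreasing.

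\begin{lemma}\label{LLOC}
Let $\alpha>0$, and let $m$ be the degree of a vertex of $\Gamma$.
\begin{enumerate}
\item[(a)] Suppose that $\alpha>(k-2)/(2k-2)$. Then $m\leq D-1$. Moreover $m\leq2d$ if $\rho\notin\Z$, and $m\leq d$ if $\rho\in\Q\setminus\Z$.
\item[(b)] If $k=3$, $\rho\in\Q$ and $\rho>2$, then $m\leq 2d$.
\item[(c)] If $k=3$, $\rho\in\Q\setminus\Z$ and $d=11$, then $m\leq67$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be the vertex, and choose the signs of its neighbours $y$ so that $\ip{x}{y}=\beta$. The unit vectors $u_y:=(y-\beta x)/\sqrt{1-\beta^2}$ lie in $x^\perp$, and their inner products are at most $\beta/(1+\beta)<1/2$. Let $\Gamma^-$ be the graph on the $m$ neighbours in which $y$ and $z$ are joined if $\ip{y}{z}<0$. For such a pair
\[
\ip{u_y}{u_z}\leq-\theta,\qquad\text{where}\quad\theta:=\frac{\alpha+\beta^2}{1-\beta^2}=\frac{1+(k-1)\alpha}{(k-1)(1-\alpha)}.
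\]
Consider an independent set of $\Gamma^-$ of size $m'$, and let $B'$ be the corresponding principal submatrix of $B$. The Gram matrix of the vectors $y-\beta x$ from this set is $(\alpha-\beta^2)J+(\beta-\alpha)(B'+\rho I)$, and it has rank at most $d-1$. Hence $\rank(B'+\rho I)\leq d$. It follows that $m'\leq2d$ if $\rho\notin\Z$, and $m'\leq d$ if $\rho\in\Q\setminus\Z$.

In case (a) we have $\theta>1$, so $\Gamma^-$ has no edges and we may take $m'=m$. Also, the $u_y$ form a spherical $2$-distance set in $\R^{d-1}$, so $m\leq(d-1)(d+2)/2=D-1$ by \cite{DGS2}.

In case (b) we have $2<\rho<3$ and $\alpha>1/5$, so $\theta>7/8$. If $y$ had two neighbours $z,z'$ in $\Gamma^-$, then $7/4<2\theta\leq|u_z+u_{z'}|<\sqrt3$, which is false. So $\Gamma^-$ has maximum degree at most $1$, and we may take $m'\geq m/2$.

In case (c) we have $\theta>1/2$, so $\Gamma^-$ is triangle-free. Its independent sets, and hence its degrees, have size at most $11$. By Shearer's theorem $m\leq11/f(11)<68$.
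\end{proof}

\subsection{Rationality}
The following observation shows that two different points of $\mathcal{Q}$ cannot both give matrices of small rank.

\begin{lemma}\label{LTWO}
If $(\xi,\eta)\neq(\alpha,\beta)$ is a complex point of $\mathcal{Q}$, then $n\leq D+d\cdot\rank C(\xi,\eta)$.
\end{lemma}
\begin{proof}
The matrices $J$, $G\circ G$ and $G\circ C(\xi,\eta)$ are combinations of $I$, $S\circ S$ and $T\circ T$, with coefficient vectors
\[
(1,1,1),\qquad(1,\alpha^2,\beta^2),\qquad(1,\alpha\xi,\beta\eta).
\]
The first two span the plane $c_0=kc_2-(k-1)c_1$. The third lies in this plane only if $k\beta\eta-(k-1)\alpha\xi=1$. This is the equation of the tangent to $\mathcal{Q}$ at $(\alpha,\beta)$, which contains no other point of $\mathcal{Q}$. So the three vectors are independent, and $I$ is a linear combination of the three matrices. The columns of the first two matrices lie in $\mathcal{P}_2$, and the third has rank at most $d\cdot\rank C(\xi,\eta)$.
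\end{proof}

Nozaki \cite[Theorem~5.4]{NOZ} proved that the cosines are rational once $n$ exceeds a cubic polynomial in $d$. A quadratic polynomial is enough.

\begin{theorem}\label{TRAT}
If $n>D+d^2$, then $\alpha$ and $\beta$ are rational. If in addition $n>\binom{d+2}{3}$, then $k/\beta$ is an integer.
\end{theorem}
\begin{proof}
By Lemma~\ref{LK}, $k$ is an integer. If $(\alpha,\beta)\notin\Q^2$, then some field embedding $\Q(\alpha,\beta)\to\mathbb{C}$ moves this point to a different point $(\alpha',\beta')$ of $\mathcal{Q}$. Embeddings preserve the vanishing of minors, so $\rank C(\alpha',\beta')\leq d$. This contradicts Lemma~\ref{LTWO}.

Next, as in \cite{NOZ}, we use the identity
\[
G\circ G\circ G-\alpha^2G=\beta(\beta^2-\alpha^2)\bigl(T+(k/\beta)I\bigr).
\]
The columns of this matrix lie in $\mathcal{P}_3$. If $n>\binom{d+2}{3}$, then it is singular, and $-k/\beta$ is a rational eigenvalue of $T$.
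\end{proof}

In $\R^7$ the size $n_7=72$ is below the threshold $D+d^2=77$. The next lemma takes the place of Lemma~\ref{LTWO} there.

\begin{lemma}\label{LSEVEN}
Let $d=7$ and $n=72$. Suppose that $\rank C(\xi,\eta)\leq11$ for some complex point $(\xi,\eta)\neq(\alpha,\beta)$. Then there are integers $\lambda,\mu$ such that
\[
\lambda\alpha+\mu\beta=\lambda\xi+\mu\eta=1,\qquad|\lambda+\mu|,\ |\lambda-\mu|\in\{1,3\}.
\]
\end{lemma}
\begin{proof}
The common kernel $W$ of $G$ and $C(\xi,\eta)$ has dimension at least $54$. If $(\xi,\eta)=t(\alpha,\beta)$, then $C(\xi,\eta)-tG=(1-t)I$ vanishes on $W$, so $t=1$. Hence $(\alpha,\beta)$ and $(\xi,\eta)$ are linearly independent, and the two equations have a unique solution $(\lambda,\mu)$. For $w\in W$ we have $\alpha Sw+\beta Tw=\xi Sw+\eta Tw=-w$, so $Sw=-\lambda w$ and $Tw=-\mu w$. As $54>72/2$, both $\lambda$ and $\mu$ are integers.

The matrix $S\pm T$ has zero diagonal and entries $\pm1$ elsewhere, and $\theta:=-(\lambda\pm\mu)$ is an eigenvalue of multiplicity at least $54$. Since $J-I$ has rank at least $71$ modulo $2$, the integer $\theta$ is odd. The remaining $18$ eigenvalues add up to $-54\theta$. So the trace of the square gives $72\cdot71\geq54\theta^2+(54\theta)^2/18=216\theta^2$, and $|\theta|<5$.
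\end{proof}

\subsection{Denominators}
In dimensions $7$ and $11$ the second part of Theorem~\ref{TRAT} is not available. Instead we show that a large denominator forces one of the $\pm1$-matrices $C(\pm1,\pm1)$ to have small rank. For $\varepsilon,\delta\in\{\pm1\}$ put
\[
\rho_{\varepsilon,\delta}:=\frac{1-\varepsilon\alpha}{\delta\beta-\varepsilon\alpha}.
\]
In particular $\rho_{1,1}=\rho$, $\rho_{-1,1}=k/\rho$ and $\rho_{1,-1}=-(1-\alpha)/(\alpha+\beta)$.

\begin{proposition}\label{PDIV}
Suppose that $k\in\Z$ and $\alpha,\beta\in\Q$. Write $\rho_{\varepsilon,\delta}=r/s$ in lowest terms, with $s>1$. Then every minor of $C(-\varepsilon,-\delta)$ of order $m>d$ is divisible by $2^{m-1}s^{m-d}$.
\end{proposition}
\begin{proof}
Replacing $\alpha,\beta,S,T$ by $\varepsilon\alpha,\delta\beta,\varepsilon S,\delta T$ changes neither $G$ nor $k$, and the signs of $\alpha$ and $\beta$ play no role below. So we may assume that $\varepsilon=\delta=1$.

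Let $H:=S+T-I=-C(-1,-1)$ and $\gamma:=\alpha/(\beta-\alpha)$. The definition of $k$ reads $\rho(\rho+2\gamma)=k(1+2\gamma)$, whence
\[
2\gamma=\frac{r^2-ks^2}{s(ks-r)},\qquad\rho+2\gamma=\frac{k(r-s)}{ks-r}.
\]
The integer $r^2-ks^2$ is prime to $s$, and in particular $\alpha\neq0$. From $G/(\beta-\alpha)=\gamma H+(\rho+2\gamma)I+T$ we get
\[
\frac1\alpha G=H+2sE,\qquad\text{where}\quad E:=\frac{k(r-s)I+(ks-r)T}{r^2-ks^2}.
\]
The entries of $E$ lie in the ring $\mathcal{O}$ of fractions whose denominator is prime to $s$.

Take an $m\times m$ submatrix $H_0$ of $H$. After changing the signs of rows and columns, its first row and column consist of ones. The Schur complement of the corner entry is then $-2Z$, where $Z$ is a $\{0,1\}$-matrix of order $m-1$. Thus $\det H_0=\pm2^{m-1}\det Z$.

Apply the same sign changes to the corresponding submatrix of $H+2sE$, which has rank at most $d$. Its corner entry is a unit of $\mathcal{O}$. So its Schur complement has the form $-2Z'$, where $\rank Z'\leq d-1$ and $Z=Z'+sE'$ for some matrix $E'$ over $\mathcal{O}$. Expand $\det(Z'+sE')$ by multilinearity in the columns. Every nonzero term takes at most $d-1$ columns from $Z'$, and therefore at least $m-d$ columns from $sE'$. Hence $s^{m-d}$ divides $\det Z$ in $\mathcal{O}$, and so in $\Z$.
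\end{proof}

\begin{corollary}\label{CDEN}
Suppose that $\alpha$ and $\beta$ are rational.
\begin{enumerate}
\item[(a)] If $d=11$ and $n=276$, then every $\rho_{\varepsilon,\delta}$ has denominator at most $6$.
\item[(b)] If $d=7$ and $n=72$, then $\rho$ has denominator at most $4$. So does $k/\rho$, unless $2\alpha+\beta=1$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{LK}, $k\in\Z$. By Hadamard's inequality, a minor of order $m$ of a $\pm1$-matrix has absolute value at most $m^{m/2}$.

(a) We have $2^{19}7^9>20^{10}$. So a denominator $s\geq7$ gives $\rank C(-\varepsilon,-\delta)\leq19$. Lemma~\ref{LTWO} then yields $n\leq66+11\cdot19=275$, a contradiction.

(b) We have $2^{11}5^5>12^6$. So a denominator $s\geq5$ gives $\rank C(-\varepsilon,-\delta)\leq11$, and Lemma~\ref{LSEVEN} applies. In the case of $\rho$ the second point is $(-1,-1)$. Then $\lambda+\mu=-1$ and $\mu=(1+\alpha)/(\beta-\alpha)>1$, so $|\lambda-\mu|=2\mu+1>3$, which is impossible. In the case of $k/\rho$ the second point is $(1,-1)$. Then $\lambda-\mu=1$ and $\mu=(1-\alpha)/(\alpha+\beta)>0$. Now $\lambda+\mu=2\mu+1\leq3$ forces $\mu=1$, that is, $2\alpha+\beta=1$.
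\end{proof}

\section{Classification of maximum biangular lines}\label{sec4}
We keep the notation of Section~\ref{sec3}. We first determine the cosines of a system of exactly $n_d$ lines, beginning with the three easiest dimensions.

\begin{proposition}\label{P8}
If $d\in\{8,9,10\}$ and $n=n_d$, then $(\alpha,\beta)$ is $(1/5,3/5)$ or $(0,1/2)$.
\end{proposition}
\begin{proof}
The sizes $126$, $240$, $256$ exceed $D+d^2=100,126,155$ and $\binom{d+2}{3}=120,165,220$, respectively. By Theorem~\ref{TRAT}, $\alpha$ is rational and $u:=k/\beta$ is an integer. In Lemma~\ref{LK} we have $c<80$, so $k\in\{2,3,4\}$. Since $\beta<1$ and $(k-1)\alpha^2=k^3/u^2-1$, we have $k<u\leq k^{3/2}$. This leaves the following possibilities.
\[
\begin{array}{c|cccccc}
(k,u)&(3,4)&(3,5)&(4,5)&(4,6)&(4,7)&(4,8)\\\hline
\alpha^2&11/32&1/25&13/25&7/27&5/49&0
\end{array}
\]
Only $1/25$ and $0$ are squares of rational numbers.
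\end{proof}

\begin{proposition}\label{P7}
If $d=7$ and $n=72$, then $(\alpha,\beta)=(1/5,3/5)$.
\end{proposition}
\begin{proof}
In Lemma~\ref{LK} we have $c=486/11<45$, so $k\in\{2,3\}$.

Suppose first that $(\alpha,\beta)\notin\Q^2$. As in the proof of Theorem~\ref{TRAT}, there is a conjugate point $(\alpha',\beta')\neq(\alpha,\beta)$ on $\mathcal{Q}$ with $\rank C(\alpha',\beta')\leq7$. Take $\lambda,\mu$ from Lemma~\ref{LSEVEN}. If $|\lambda+\mu|$ or $|\lambda-\mu|$ were $1$, then the line $\lambda\xi+\mu\eta=1$ would meet $\mathcal{Q}$ in a third point $(\pm1,\pm1)$. So both are $3$. This means that $\lambda\mu=0$, and one of the cosines is $1/3$. As $\beta^2\geq1/k\geq1/3$, we get $\alpha=1/3$ and $\beta^2\in\{5/9,11/27\}$. Now $\rho$ is irrational, and Lemma~\ref{LLOC}(a) gives $\Delta\leq14$. But $g(\alpha)=-16/9$ and $g(\beta)\leq32/9$, so the left side of \eqref{G4} is at most $48+14\cdot32/9-57\cdot16/9<0$.

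So the cosines are rational. Since $k$ is not a square, $\alpha>0$. If $k=3$ and $\rho>2$, then $\Delta\leq14$ by Lemma~\ref{LLOC}(b), and so $p<1/5$. Then $(k-p)^2>7.84$ and $c\,p(1-p)<7.2$, contrary to \eqref{RANK}.

Assume now that $(k,\rho)\neq(3,2)$. Then $\sqrt k<\rho<2$, and by Corollary~\ref{CDEN}(b)
\[
(k,\rho)\in\{(2,3/2),\ (2,5/3),\ (2,7/4),\ (3,7/4)\}.
\]
In the last three cases $k/\rho$ is $6/5$, $8/7$ or $12/7$, so $2\alpha+\beta=1$. This equation gives $k=(1+\alpha)/(1-3\alpha)$, and hence $(k,\rho)$ is $(2,3/2)$ or $(3,2)$, a contradiction. In the first case $(\alpha,\beta)=(1/7,5/7)$. Here Lemma~\ref{LLOC}(a) gives $\Delta\leq7$, while \eqref{G2} gives $\Delta\geq16$.
\end{proof}

\begin{proposition}\label{P11}
If $d=11$ and $n=276$, then $(\alpha,\beta)$ is $(1/5,3/5)$ or $(0,1/2)$.
\end{proposition}
\begin{proof}
Since $276>D+d^2=187$, the cosines are rational. In Lemma~\ref{LK} we have $c=598/7<86$, so $k\in\{2,3,4,5\}$. The first inequality of \eqref{RANK} fails for $p\leq1/25$. If $k=3$ it fails for $p\leq2/25$, and if $k=5$ it fails for $p\leq1/4$. Therefore
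\begin{equation}\label{DEG11}
\Delta>11;\qquad\Delta>22\ \text{ if }k=3;\qquad\Delta>65\ \text{ if }k=5.
\end{equation}
If $\alpha=0$, then $k=1/\beta^2$ is a square and $\beta=1/2$. We assume that $\alpha>0$ and $(k,\rho)\neq(3,2)$, and derive a contradiction. Note that $g(t)=195t^4-78t^2+3$.

\emph{Case 1: $\alpha>(k-2)/(2k-2)$.} This includes $k=2$. By Lemma~\ref{LLOC}(a) and \eqref{DEG11} we have $\rho\in\Z$, $\Delta\leq65$ and $k\neq5$. Since $\sqrt k<\rho<k$, we get $(k,\rho)=(4,3)$ and $(\alpha,\beta)=(5/11,7/11)$. Then $g(\alpha)<-4$ and $g(\beta)<4$. The left side of \eqref{G4} is less than $120+4\cdot65-4\cdot210<0$.

\emph{Case 2: $k=3$.} By Lemma~\ref{LLOC}(b) and \eqref{DEG11} we have $\sqrt3<\rho<2$. By Corollary~\ref{CDEN}(a), $\rho\in\{7/4,9/5,11/6\}$, and the denominator of $3/\rho$ leaves only $\rho=9/5$. Then $\alpha=1/19$, and \eqref{G2} gives $\Delta>70$. This contradicts Lemma~\ref{LLOC}(c).

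\emph{Case 3: $k\in\{4,5\}$ and $\alpha\leq(k-2)/(2k-2)$.} Here $\beta^2\leq1/3$. The function $g$ is convex in $t^2$, and it is less than $-1/2$ at $t=3/13$ and at $t=1/\sqrt3$. So if $\alpha\geq3/13$, then the left side of \eqref{G4} is less than $120-275/2<0$. Hence $\alpha<3/13$. If $k=5$, then $\alpha^2+\beta^2=(1+9\alpha^2)/5<2/5$, and \eqref{REL} gives
\[
276\leq\frac{572(1-\alpha^2)^2}{2+26\alpha^2+572\alpha^4}\leq\frac{572}{2+26\alpha^2},
\]
so that $\alpha<1/11$.

By \eqref{PARAM}, the value $\rho=5/2$ corresponds to $\alpha=3/13$ for $k=4$, and to $\alpha=1/11$ for $k=5$. Thus $2<\rho<5/2$ in both cases, and Corollary~\ref{CDEN}(a) gives
\[
\rho\in\{13/6,\ 11/5,\ 9/4,\ 7/3,\ 12/5\}.
\]
The denominator of $k/\rho$ exceeds $6$ unless $(k,\rho)=(4,12/5)$. In that case $(\alpha,\beta)=(11/59,31/59)$ and $\rho_{1,-1}=-8/7$, which again contradicts Corollary~\ref{CDEN}(a).
\end{proof}

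It remains to treat two pairs of cosines. By the classification of root lattices \cite[Chapter~4]{SPLAG}, the largest number of roots in an even lattice of rank at most $m$ is
\begin{equation}\label{ROOTS}
72,\ 126,\ 240,\ 242,\ 246,\ 252\qquad\text{for }m=6,7,\dots,11.
\end{equation}
For $m\in\{6,7,8\}$ it is attained only by the root system $E_m$.

For $d\leq10$ the next result is due to Tricot \cite{T}. Like him, we use root lattices and the inequality \eqref{G2}. Minuscule weights allow us to avoid the computer searches and to include $d=11$.

\begin{proposition}[Cf.\ \cite{T}]\label{PFIX}
Let $7\leq d\leq11$. The only system of at least $n_d$ lines in $\R^d$ with cosines $1/5$ and $3/5$ is $\mathcal{L}_d$.
\end{proposition}
\begin{proof}
Scale the spanning vectors to norm $5/2$. Their Gram matrix is $J/2$ plus an integer matrix with diagonal $2$. Let $L$ and $L'$ be the sets of their integer combinations with even and odd coefficient sum, respectively. Then $L$ is an even lattice, and inner products between $L$ and $L'$ are integers. Inner products within $L'$ lie in $1/2+\Z$.

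Let $\mathcal{W}$ be the set of all vectors of norm $5/2$ in $L'$. It spans a system with cosines $1/5$ and $3/5$ which contains the given one. It suffices to show that this larger system, whose size we again denote by $n$, is $\mathcal{L}_d$.

Suppose that $L'$ contains a vector $h$ of norm $1/2$. For $w\in\mathcal{W}$ we have $|\ip{w}{h}|\leq\sqrt5/2$. So each line has a representative $w$ with $\ip{w}{h}=1/2$, and then $w-h$ is a root of $L$ orthogonal to $h$. Apply \eqref{ROOTS} with $m=d-1$. The inequality $n\geq n_d$ forces $d\leq9$, and the vectors $w-h$ are all the roots of $E_{d-1}$. So the system is $\mathcal{L}_d$.

Now suppose that there is no such $h$. For $w\in\mathcal{W}$ and a root $a\in L$ we have $|\ip{w}{a}|\leq\sqrt5$, and $\ip{w}{a}=2$ would give a vector $w-a\in L'$ of norm $1/2$. Hence $|\ip{w}{a}|\leq1$. So the projection of $w$ onto each irreducible component of the root system of $L$ is zero or a minuscule weight. The map $w'\mapsto w-w'$ shows that the degree of $w$ in $\Gamma$ is the number of roots $a$ with $\ip{w}{a}=1$. The minuscule weights, with their norms and their contributions to this number, are as follows \cite{BOU}.
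\[
\begin{array}{l|ccccc}
&A_m\ (1\leq j\leq m)&D_m\text{, vector}&D_m\text{, spin}&E_6&E_7\\\hline
\text{norm}&j(m+1-j)/(m+1)&1&m/4&4/3&3/2\\
\text{contribution}&j(m+1-j)&2(m-1)&\binom m2&16&27
\end{array}
\]
By \eqref{G2} we have $\Delta\geq n(25-d)/(8d)-3$. So for $d=7,\dots,11$ some $w$ has degree at least
\begin{equation}\label{NEED}
21,\ 31,\ 51,\ 45,\ 41.
\end{equation}

Assume that $w$ does not project onto a spin weight of a component $D_{10}$. The spin weights of $D_{11}$ are too long to occur. Thus a component of rank $1,2,\dots,11$ contributes at most
\[
1,\ 2,\ 4,\ 6,\ 10,\ 16,\ 27,\ 28,\ 36,\ 30,\ 36.
\]
The ranks add up to at most $d$. If $d=7$, there is no component of rank $7$, since $w$ would lie in its span, and minuscule weights of rank $7$ have norm at most $2$. Components of rank at most $6$ contribute at most $8/3$ times their rank, and at most one component has larger rank. Adding up, the degree of $w$ is at most $18$, $28$, $36$, $37$, $38$ for $d=7,\dots,11$. This contradicts \eqref{NEED}.

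So $d\geq10$, and $w$ projects onto a spin weight of $D_{10}$. This weight has norm $5/2$, so it equals $w$. Choose coordinates in which $D_{10}\subset\R^{10}$ is standard and $w=[1/2,\dots,1/2]$. Let $w'\in\mathcal{W}$ have projection $z$ onto $\R^{10}$. Then $z\in D_{10}^\ast=\Z^{10}\cup(1/2+\Z)^{10}$ and $\ip{z}{w}\in1/2+\Z$.

If $z\in(1/2+\Z)^{10}$, then $w'=z$ has entries $\pm1/2$ and an even number of minus signs. If $z\in\Z^{10}$, then its coordinate sum is odd, so $z=\pm e_i$. In that case $d=11$, and the last coordinate of $w'$ is $\pm\sqrt{3/2}$. So the system is contained in $\mathcal{L}_d$, and $n\geq n_d$ gives equality.
\end{proof}

We can now prove the main result of this paper.

\begin{theorem}\label{MAIN}
The maximum number of biangular lines in $\R^d$ is $72$, $126$, $240$, $256$ and $276$ for $d=7,8,9,10,11$, respectively. In each case the only maximum system is the system $\mathcal{L}_d$ of Example~\ref{EX}.
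\end{theorem}
\begin{proof}
Consider a system of at least $n_d$ lines. Apply Proposition~\ref{P8}, \ref{P7} or \ref{P11} to $n_d$ of them. It follows that $(\alpha,\beta)$ is $(0,1/2)$ or $(1/5,3/5)$. In the first case the lines are spanned by roots of an even lattice of rank at most $d$. By \eqref{ROOTS} there are then at most $63$, $120$, $121$, $123$, $126$ lines, which is fewer than $n_d$. In the second case Proposition~\ref{PFIX} applies.
\end{proof}

We record two consequences which reach beyond dimension $11$.

\begin{corollary}
For every $d\geq5$, every maximum biangular line system in $\R^d$ has rational cosines.
\end{corollary}
\begin{proof}
For $d\in\{5,6\}$ this is shown in \cite{GS}, and for $7\leq d\leq11$ it follows from Theorem~\ref{MAIN}. For $d=12$ we have $N(12)\geq276>222=D+d^2$. For $d\geq13$ we have $N(d)\geq2(d-1)(d-2)>D+d^2$. In both cases Theorem~\ref{TRAT} applies.
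\end{proof}

\begin{corollary}
The lower bounds on $N(d)$ in \cite[Table~1]{GS} are exact for all $d\leq11$, and are not exact for any $d$ with $18\leq d\leq97$.
\end{corollary}
\begin{proof}
For $d\leq6$ see \cite{GS}, and for $7\leq d\leq11$ use Theorem~\ref{MAIN}. The second claim follows from Theorem~\ref{LEECH} and Proposition~\ref{P48}, because $N(d)$ is nondecreasing, $2\cdot45\cdot44<11178$ and $2\cdot96\cdot95<18424$.
\end{proof}

\section{Open problems}\label{sec5}
The last corollary leaves a gap of six dimensions.

\begin{problem}
Decide whether $N(d)$ equals $296$, $336$, $392$, $456$, $576$ and $816$ for $d=12,\dots,17$, as in the constructions of \cite{GS}.
\end{problem}

Our method does not settle $d=12$. For the pair $(\alpha,\beta)=(1/11,5/11)$ we have $k=5$ and $k/\beta=11$, and all four ratios $\rho_{\varepsilon,\delta}$ have denominator at most $3$. So this pair passes the arithmetic tests of Section~\ref{sec3}, and \eqref{REL} only gives $n\leq474$.

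\begin{problem}
Show that $\R^{12}$ does not contain $297$ lines with cosines $1/11$ and $5/11$.
\end{problem}

For the cosines $1/7$ and $3/7$, the relative bound \eqref{REL} gives $1074$, $1520$, $2205$, $3312$, $5198$ and $8625$ in dimensions $18,\dots,23$. The systems of Theorem~\ref{LEECH} come fairly close to these numbers.

\begin{problem}
Decide whether $N(19)=1458$, $N(23)=7128$ and $N(24)=11178$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{BOU}
\textsc{N. Bourbaki}: Lie Groups and Lie Algebras, Chapters 4--6 and 7--9, Springer, Berlin (2002, 2005)
\bibitem{BC}
\textsc{P. Boyvalenkov, D. Cherkashin}: The kissing number in 48 dimensions for codes with certain forbidden distances is 52\,416\,000, {\it Results Math.}, {\bf 80} (2025)
\bibitem{BVM}
\textsc{A.E. Brouwer, H. Van Maldeghem}: Strongly Regular Graphs, Cambridge University Press (2022)
\bibitem{SPLAG}
\textsc{J.H. Conway, N.J.A. Sloane}: Sphere Packings, Lattices and Groups, third edition, Springer, New York (1999)
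\bibitem{DGS}
\textsc{P. Delsarte, J.M. Goethals, J.J. Seidel}: Bounds for systems of lines, and Jacobi polynomials, {\it Philips Res. Rep.}, {\bf 30}, 91--105 (1975)
\bibitem{DGS2}
\textsc{P. Delsarte, J.M. Goethals, J.J. Seidel}: Spherical codes and designs, {\it Geom. Dedicata}, {\bf 6}, 363--388 (1977)
\bibitem{GS}
\textsc{M. Ganzhinov, F. Sz\"oll\H{o}si}: Biangular lines revisited, {\it Discrete Comput. Geom.}, {\bf 66}, 1113--1142 (2021); arXiv:1910.05950
\bibitem{LRS}
\textsc{D.G. Larman, C.A. Rogers, J.J. Seidel}: On two-distance sets in Euclidean space, {\it Bull. London Math. Soc.}, {\bf 9}, 261--267 (1977)
\bibitem{LS}
\textsc{P.W.H. Lemmens, J.J. Seidel}: Equiangular lines, {\it J. Algebra}, {\bf 24}, 494--512 (1973)
\bibitem{NOZ}
\textsc{H. Nozaki}: A generalization of Larman--Rogers--Seidel's theorem, {\it Discrete Math.}, {\bf 311}, 792--799 (2011)
\bibitem{SH}
\textsc{J.B. Shearer}: A note on the independence number of triangle-free graphs, {\it Discrete Math.}, {\bf 46}, 83--87 (1983)
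\bibitem{T}
\textsc{P. Tricot}: Biangular lines with angles $\arccos(1/5)$ and $\arccos(3/5)$, {\it preprint}, arXiv:2607.23897 (2026)
\end{thebibliography}
\end{document}
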